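\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=cyan]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Preduals of Lipschitz spaces over convex sets]{A short proof of predual uniqueness for Lipschitz spaces over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

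\begin{abstract}
Aliaga and Vico proved, by induction on the dimension, that $\mathrm{Lip}_0(M)$ has a strongly unique predual when $M$ is a convex subset of a finite-dimensional normed space. With C\'uth, they later extended this to all metric spaces by a longer argument. We give a short, self-contained proof for convex subsets of arbitrary normed spaces. Outside the classical one-dimensional case, it consists of one truncation, which splits a function into a part that vanishes near one side of a triangle and a part that vanishes near the other two. We also verify Aliaga and Vico's counterexample to a lemma of Weaver by means of a single norm identity.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{predual} of a real Banach space $X$ we mean a closed subspace $Y\subset X^*$ for which the evaluation map $X\to Y^*$ is an onto isometry. When there is exactly one such subspace, $X$ is said to have a \emph{strongly unique predual}. A linear isometry $T$ from $X$ onto a dual space $Z^*$ produces the predual $T^*(Z)$, so this amounts to asking that every such $T$ be weak$^*$ continuous. The space $L_\infty$ has this property \cite{Grothendieck}, whereas $\ell_1$, the dual of both $c_0$ and $c$, does not. Godefroy's survey \cite{Godefroy} covers the general theory.

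The question whether the Lipschitz spaces $\Lip_0(M)$, defined in Section~\ref{sec:two}, have unique preduals is due to Weaver. His positive answer for bounded and for geodesic $M$ in \cite{Weaver18} rested on a lemma according to which strong uniqueness is inherited by weak$^*$ closed hyperplanes. After M.~Gonz\'alez found an error in the proof of that lemma (see \cite{Weaver_arxiv}), Aliaga and Vico \cite{AV} established two theorems. The first one refutes the lemma.

\begin{theorem}[{\cite[Theorem 1]{AV}}]
\label{th:one}
Some Banach space $X$ isomorphic to $\ell_1$ has a strongly unique predual and contains a weak$^*$ closed, $1$-complemented subspace of codimension $1$ that is isometric to $\ell_1$.
\end{theorem}

The second one, \cite[Theorem 2]{AV}, is the finite-dimensional case of the following statement.

\begin{theorem}
\label{th:two}
For every non-empty convex subset $M$ of a real normed space, $\Lip_0(M)$ has a strongly unique predual.
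\end{theorem}

The proof in \cite{AV} shows that the functions that are constant on a ball, then on a connected open set, and then on a hyperplane section of $M$, form a subspace that is weak$^*$ closed for every predual. It then transfers a given predual to the corresponding quotient and descends by induction on the dimension until it reaches $L_\infty$. Soon afterwards, Aliaga, C\'uth and Vico \cite{ACV} proved strong uniqueness for every metric space. Convex sets fall under the first stage of their proof, which deals with length spaces. That stage is also a reduction to $L_\infty$, and it involves cut-sets, $M$-projections and metric differentiation along paths.

Thus both theorems are known, and the purpose of this note is to give simpler proofs. Our proof of Theorem~\ref{th:two} needs no induction, no hyperplane sections and no preduals of quotients. The idea is that, unless $M$ lies in a line, any two of its points are vertices of a triangle in $M$, and so they are joined by two separate routes. A function that vanishes at both points is a sum of two functions, each vanishing near one of the routes. Weak$^*$ limits of such functions are constant along the respective routes, whatever the predual, and the theorem follows. The space $L_\infty$ appears only when $M$ is an interval, and we include the few lines that this case requires.

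Two ingredients are borrowed. Lemma~\ref{lm:local} is Weaver's ball argument \cite[proof of Theorem 3.1]{Weaver_arxiv}, versions of which appear in \cite[Propositions 6 and 7]{AV} and \cite[Proposition 3.1]{ACV}; we only shorten its computation. The device of splitting a function in two and applying weak$^*$ compactness to each part is used in \cite[Proposition 9]{AV}, for the two sides of a hyperplane. The splitting along a triangle is, as far as we know, new. For Theorem~\ref{th:one} we keep the space of \cite{AV}, and replace the analysis of points of weak$^*$-to-norm continuity given there by one identity, which is a dual form of the same geometric fact.

The two sections below can be read in either order. We write $B_X$ for the closed unit ball of $X$, and use the following standard facts about a predual $Y$ of $X$ and its topology $\tau=\sigma(X,Y)$.
\begin{enumerate}[label={\upshape(P\arabic*)}]
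\item\label{p:balls} All closed balls of $X$ are $\tau$-compact (Banach--Alaoglu). In particular, the norm is $\tau$-lower semicontinuous.
\item\label{p:ks} If $\phi\in X^*$ and $B_X\cap\ker\phi$ is $\tau$-closed, then $\phi\in Y$ (Krein--\v{S}mulyan; see \cite[Section 2.7]{Megginson}).
\item\label{p:nested} If $Y\subset Z$ and $Z$ is also a predual of $X$, then $Y=Z$. Otherwise, by the Hahn--Banach theorem, a non-zero element of $Z^*=X$ would annihilate $Y$.
\end{enumerate}

\section{Proof of Theorem 1}
\label{sec:one}

As in \cite{AV}, let $X$ be $\ell_1$ with the norm
$$
\norm{x}_X=\max\Big\{\sum_{k\geq 2}\abs{x_k}\,,\ \abs{x_1}+\max_{k\geq 2}\abs{x_k}\Big\},
$$
which lies between $\frac12\norm{x}_1$ and $\norm{x}_1$. The ball $B_X$ is closed under coordinatewise limits, so it is $\sigma(\ell_1,c_0)$-closed, and the bipolar theorem shows that $c_0$ is a predual of $X$. The hyperplane $\set{x\in X: x_1=0}$ is weak$^*$ closed and carries the usual $\ell_1$ norm, and setting the first coordinate equal to $0$ is a norm-one projection onto it.

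It remains to prove uniqueness. Let $(e_k)$ be the unit vector basis of $\ell_1$. For $n\geq 2$ and $s,t\in\set{-1,1}$ we have
\begin{equation}
\label{eq:identity}
\norm{x+2se_1+2te_n}_X=4+sx_1+tx_n \qquad\text{for all } x\in B_X .
\end{equation}
Indeed, the first and $n$-th coordinates of the vector on the left have moduli $2+sx_1$ and $2+tx_n\geq 1$, and all others have modulus at most $1$. So the second term in the definition of its norm is $4+sx_1+tx_n$. This is at least $3$ because $\abs{x_1}+\abs{x_n}\leq 1$, while the first term is at most $3$.

Now let $Y$ be any predual of $X$. By \eqref{eq:identity} and \ref{p:balls}, the functional $x\mapsto sx_1+tx_n$ is $\tau$-lower semicontinuous on $B_X$, and so is its negative, which has the same form. Hence it is $\tau$-continuous on $B_X$, and it belongs to $Y$ by \ref{p:ks}. These functionals span a dense subspace of $c_0$. Therefore $c_0\subset Y$, and $Y=c_0$ by \ref{p:nested}. \qed

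\section{Proof of Theorem 2}
\label{sec:two}

Let $M$ be a convex subset of a real normed space $E$. After a translation, we may take the base point of $M$ to be the origin. Then $\Lip_0(M)$ is the Banach space of Lipschitz functions $f:M\to\RR$ with $f(0)=0$, normed by the Lipschitz constant $\lipnorm{f}$. The evaluations $\delta(q):f\mapsto f(q)$, $q\in M$, span a dense subspace of a predual of $\Lip_0(M)$, the \emph{Lipschitz-free space} $\lipfree{M}$ (see \cite[Chapter 3]{Weaver_book}). Recall that the maximum and the minimum of two $L$-Lipschitz functions are again $L$-Lipschitz.

Throughout this section, $Y$ is an arbitrary predual of $\Lip_0(M)$ and $\tau=\sigma(\Lip_0(M),Y)$.

\begin{lemma}[cf.~\cite{Weaver_arxiv}]
\label{lm:local}
Let $(f_i)$ be a bounded net in $\Lip_0(M)$ that $\tau$-converges to $f$. If all $f_i$ vanish on a relatively open set $U\subset M$, then $f$ is locally constant on $U$.
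\end{lemma}

\begin{proof}
We may assume that $\lipnorm{f_i}\leq 1$. Fix $x\in U$, put $\rho(z)=\norm{z-x}$ for $z\in M$, choose $r>0$ with $\set{\rho\leq r}\subset U$, and let $h=\min\set{\rho,r}$. If $\rho(z)>r$, then the segment $[x,z]$ contains a point of $U$ at distance $\rho(z)-r$ from $z$. Hence $\abs{f_i}\leq\max\set{\rho-r,0}$ on $M$, which gives
$$
h\pm f_i=\min\set{\rho,\,r\pm f_i}.
$$
So $\lipnorm{h-h(0)\pm f_i}\leq 1$, and by \ref{p:balls} the functions $h\pm f$ are $1$-Lipschitz as well. Comparing their values at $x$ and at any $z\in M$ with $\rho(z)\leq r$, we get $\rho(z)\pm(f(z)-f(x))\leq\rho(z)$. That is, $f(z)=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
\emph{Case 1: $M$ is not contained in a line.} By \ref{p:nested}, it suffices to show that $\delta(q)\in Y$ for every non-zero $q\in M$. So let $(f_i)$ be a net with $\lipnorm{f_i}\leq 1$ and $f_i(q)=0$ that $\tau$-converges to some $f$. By \ref{p:ks}, all we need to prove is that $f(q)=0$.

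Pick $p\in M\setminus\RR q$, and then $\lambda\in E^*$ with $\lambda(q)=0$ and $\lambda(p)>2\max\set{\norm{p},\norm{p-q}}$. Put $m(x)=\min\set{\norm{x},\norm{x-q}}$ and consider the relatively open sets
$$
U=\set{x\in M:\lambda(x)<m(x)},\qquad W=\set{x\in M:\lambda(x)>2m(x)} .
$$
The set $U$ contains the open segment $(0,q)$, since $\lambda=0<m$ there. The set $W$ contains the broken line $(0,p]\cup[p,q)$, since a point $x=v+t(p-v)$ with $v\in\set{0,q}$ and $0<t\leq 1$ satisfies $\lambda(x)=t\lambda(p)>2t\norm{p-v}\geq 2m(x)$.

Now truncate $f_i$ at the height $a=\max\set{2m-\lambda,0}$, that is, let
$$
g_i=\max\set{-a,\min\set{f_i,a}} .
$$
Then $g_i(0)=0$ and $\lipnorm{g_i}\leq 2+\norm{\lambda}$. On $W$ we have $a=0$. On $U$ we have $a>m\geq\abs{f_i}$, because $f_i$ is $1$-Lipschitz and vanishes at $0$ and $q$. Hence
$$
g_i=0\ \text{ on } W\qquad\text{and}\qquad f_i-g_i=0\ \text{ on } U .
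$$
By \ref{p:balls} we may pass to a subnet along which $g_i$ $\tau$-converges to some $g\in\Lip_0(M)$. Lemma~\ref{lm:local} shows that $g$ is locally constant on $W$ and that $f-g$ is locally constant on $U$. By connectedness and continuity, $g$ is constant on $[0,p]\cup[p,q]$ and $f-g$ is constant on $[0,q]$. Both functions vanish at $0$, so both vanish at $q$, and $f(q)=0$.

\smallskip
\emph{Case 2: $M$ is contained in a line.} Discarding the trivial case $M=\set{0}$, we may regard $M$ as an interval in $\RR$. Differentiation identifies $\Lip_0(M)$ isometrically with $L_\infty(M)$, so this is the classical case \cite{Grothendieck}. We recall a proof.

Let $(A_k)$ be a decreasing sequence of Borel subsets of $M$ with empty intersection, and let $u$ be a $\tau$-cluster point of $(\one_{A_k})$. For $k\geq n$ we have $\norm{\one_{A_k}\pm\one_{M\setminus A_n}}_\infty\leq 1$. Hence $\norm{u\pm\one_{M\setminus A_n}}_\infty\leq 1$, which forces $u=0$ almost everywhere outside $A_n$. As $n$ is arbitrary, $u=0$, and by compactness $(\one_{A_k})$ $\tau$-converges to $0$. It follows that, for each $y\in Y$, the set function $A\mapsto y(\one_A)$ is countably additive. It vanishes on null sets, so by the Radon--Nikod\'ym theorem it has a density in $L_1(M)$. This density represents $y$, since simple functions are dense in $L_\infty(M)$. Thus $Y\subset L_1(M)$, and $Y=L_1(M)$ by \ref{p:nested}.
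\end{proof}

\begin{remark}
Case 1 depends on having two separate routes between $0$ and $q$. It therefore says nothing about trees or totally disconnected spaces, and it does not replace the proof of the general theorem in \cite{ACV}.
\end{remark}

\section*{AI disclosure statement}

The proofs and the text of this note were produced by an AI system.

\end{document}
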